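\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\title{The Posets that Satisfy the Saks--West Duality\\ with Every Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Saks and West conjectured that in a product $P\times Q$ of posets a largest
semiantichain and a smallest unichain covering have the same size. Bosek,
Felsner, Knauer and Matecki gave sufficient conditions for this equality, as
well as a counterexample. We determine all posets $P$ for which equality holds
with every $Q$. They are the posets whose width equals $\sum_{p\in P}1/\ell(p)$,
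where $\ell(p)$ is the size of a longest chain through $p$. For every other
fixed $P$ there is a counterexample $P\times Q$, and computing the size of a
largest semiantichain is NP-hard. We also show that equality can fail for two
$d$-decomposable factors, and that in every product the two sizes differ by a
factor less than two.

\medskip\noindent
\textbf{Mathematics Subject Classifications (2020):} 06A07, 05B40, 90C46.
\end{abstract}

\section{Introduction}

Our subject is a Dilworth-type duality in products of finite posets. We write
$w(P)$ and $h(P)$ for the width and the height of $P$, and we order $P\times Q$
componentwise. A \emph{unichain} of $P\times Q$ is a chain on which one of the
coordinates is constant. A \emph{semiantichain} is a set that meets each
unichain at most once. Let $\alpha(P,Q)$ be the largest size of a
semiantichain, and let $\theta(P,Q)$ be the least number of unichains that
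cover $P\times Q$. Clearly $\alpha(P,Q)\le\theta(P,Q)$.

By Dilworth's theorem~\cite{Dil}, a minimum chain partition of $P$ has $w(P)$
chains. More generally, let $d_k(P)$ be the largest size of a union of $k$
antichains, and put $\mu_k^P=d_k(P)-d_{k-1}(P)$. A chain partition $\cC$ is
\emph{$k$-saturated} if $d_k(P)=\sum_{C\in\cC}\min(k,|C|)$.

\begin{theorem}[Greene and Kleitman~\cite{GK}]\label{thm:gk}
For each $k\ge1$, every poset has a chain partition that is both $k$-saturated
and $(k+1)$-saturated.
\end{theorem}

Saks~\cite{Saks} showed that $w(P\times Q)=\alpha(P,Q)=\theta(P,Q)=d_k(Q)$ when
$P$ is a chain of size $k$. The \emph{Saks--West Conjecture}~\cite{WS} asserted
that $\alpha(P,Q)=\theta(P,Q)$ for all $P$ and $Q$. The following results are
closest to ours.
\begin{itemize}
\item Tovey and West~\cite{TW81,TW85} treated the problem as a pair of dual
  integer programs. They proved equality for factors with suitable chain and
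  antichain partitions, for example symmetric chain orders.
\item West~\cite{West} built unichain coverings for factors with the nested
  saturation property.
\item Liu and West~\cite{LW} proved equality when both factors have width at
  most two, and when both have height at most two.
\item Bosek, Felsner, Knauer and Matecki~\cite{BFKM} disproved the conjecture
  by a product with $\alpha=12$ and $\theta=13$. They also proved that equality
  holds for every $Q$ if $P$ is \emph{rectangular}, that is, if $P$ can be
  partitioned into chains of size $h(P)$.
\end{itemize}

The main positive theorem of~\cite{BFKM}, implicit already in~\cite{TW81}, uses
two further notions. A poset $P$ is \emph{$d$-decomposable} if it has a
partition into antichains of sizes $\mu_1^P,\mu_2^P,\dots$. It is
\emph{$c$-decomposable} if it has a chain partition that is $k$-saturated for
all $k$.

\begin{theorem}[{\cite[Theorem 2.4]{BFKM}}]\label{thm:bfkm}
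Let $P$ be both $c$- and $d$-decomposable, and let $Q$ be $d$-decomposable.
Then $\alpha(P,Q)=\theta(P,Q)=\sum_i\mu_i^P\mu_i^Q$.
\end{theorem}

We determine exactly when the hypothesis on $Q$ can be removed. For $p\in P$
let $\ell_P(p)$ be the size of a longest chain of $P$ that contains $p$. Call
$P$ \emph{taut} if
\[
  w(P)=\sum_{p\in P}\frac1{\ell_P(p)} .
\]
In the next statement $\alpha^*$ is the fractional relaxation of $\alpha$,
defined in Subsection~\ref{ssec:frac}.

\begin{theorem}\label{thm:main}
For a poset $P$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $P$ is taut.
\item[\rm(b)] $w(P\times Q)=\alpha(P,Q)=\theta(P,Q)=\sum_i\mu_i^P\mu_i^Q$ for
  every poset $Q$.
\item[\rm(c)] $\alpha(P,Q)=\theta(P,Q)$ for every poset $Q$.
\item[\rm(d)] $\alpha(P,Q)=\alpha^*(P,Q)$ for every poset $Q$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) extends the theorem of Saks and the theorem
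of~\cite{BFKM} on rectangular posets. The implication (c)$\Rightarrow$(a)
strengthens the disproof of the conjecture: every poset that is not taut is a
factor of a counterexample.

In Section~\ref{sec:const} we prove (a)$\Rightarrow$(b). There we also show
that $\theta(P,Q)<2\alpha(P,Q)$ for all nonempty $P$ and $Q$.
Section~\ref{sec:bad} contains the proof of (d)$\Rightarrow$(a), and an example
showing that $c$-decomposability cannot be omitted from
Theorem~\ref{thm:bfkm}. In Section~\ref{sec:comm} we discuss the dual question
of Trotter and West, answer two complexity questions from~\cite{BFKM}, and list
what remains open.

\subsection{Fractional semiantichains}\label{ssec:frac}

For $S\subseteq P\times Q$ and $q\in Q$ write $S(q)=\{p:(p,q)\in S\}$. Then $S$
is a semiantichain if and only if each $S(q)$ is an antichain and
$S(q)\cap S(q')=\emptyset$ whenever $q<q'$.

A \emph{fractional semiantichain} is a function
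$\xi:P\times Q\to\mathbb{R}_{\ge0}$ whose sum over each unichain is at most
$1$. Let $\alpha^*(P,Q)$ be the largest possible sum of all values of such a
function. Then
\[
  w(P\times Q)\le\alpha(P,Q)\le\alpha^*(P,Q)\le\theta(P,Q),
\]
so (b)$\Rightarrow$(c)$\Rightarrow$(d) in Theorem~\ref{thm:main}. All these
parameters are symmetric in $P$ and $Q$, and additive when a factor is a
disjoint union. We will use the following known bound,
see~\cite[Proposition 2.3]{BFKM}.

\begin{proposition}\label{prop:cover}
If $\cC$ is a chain partition of $P$, then
$\theta(P,Q)\le\sum_{C\in\cC}d_{|C|}(Q)$.
\end{proposition}
\begin{proof}
Given $C\in\cC$, take a $|C|$-saturated partition of $Q$. For each of its
chains $D$, cover $C\times D$ by $\min(|C|,|D|)$ unichains.
\end{proof}

\section{Constructions}\label{sec:const}

We begin with a description of taut posets by chain partitions. Say that a
chain $C$ of $P$ is \emph{taut} if $\ell_P(p)=|C|$ for all $p\in C$.

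\begin{lemma}\label{lem:taut}
If $P$ has a partition into taut chains, then $P$ is taut. If $P$ is taut, then
every minimum chain partition of $P$ consists of taut chains.
\end{lemma}
\begin{proof}
A nonempty chain $C$ satisfies $\sum_{p\in C}1/\ell_P(p)\le1$, with equality
exactly when $C$ is taut. Summing over a minimum chain partition gives
$\sum_p1/\ell_P(p)\le w(P)$ and the second claim. If $\cC$ is a partition into
taut chains, then $\sum_p1/\ell_P(p)=|\cC|\ge w(P)$, which gives the first.
\end{proof}

Thus the rectangular posets are the taut posets on which $\ell_P$ is constant.
There are many others. Order the pairs $(i,j)$ of nonnegative integers with
$1\le i+j<n$ by letting $(i,j)<(i',j')$ if $i<i'$ and $j>j'$. This poset is
connected, and its diagonals $i+j=k-1$ are taut chains of all sizes
$k=2,\dots,n$.

Against a taut poset we have to use largest unions of $k$ antichains of $Q$ for
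all $k$ at once. These unions cannot be nested in general. The next lemma shows
that they can always be interlaced. The potentials in its proof come from
Frank's flow approach to the Greene--Kleitman theorem~\cite{Frank}. The
exchange of minima and maxima is the usual monotonicity argument for
optimization on a lattice~\cite{Topkis}.

\begin{lemma}\label{lem:interlace}
Every poset $Q$ has antichains $B_{i,j}$, $i,j\ge0$, such that
\begin{enumerate}
\item[\rm(1)] $\sum_{i+j=k-1}|B_{i,j}|=d_k(Q)$ for every $k\ge1$;
\item[\rm(2)] if $i>i'$ and $j<j'$, then $q\not\le q'$ for all $q\in B_{i,j}$
  and $q'\in B_{i',j'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{$k$-potential} is a pair $f=(f^-,f^+)$ of maps $Q\to\{0,\dots,k\}$ with
\[
 f^-(q)\le f^+(q)\le f^-(q)+1\quad\text{for all }q,\qquad
 f^+(q)\le f^-(q')\quad\text{for all }q<q'.
\]
Its \emph{value} is $|f|=\sum_q(f^+(q)-f^-(q))$. The sets
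\[
  B_i(f)=\{q: f^-(q)=i,\ f^+(q)=i+1\},\qquad 0\le i<k,
\]
are disjoint antichains of total size $|f|$. Hence $|f|\le d_k(Q)$. Conversely,
let $F$ be a union of $k$ antichains. Let $f^-(q)$ and $f^+(q)$ be the heights
of $\{x\in F:x<q\}$ and $\{x\in F:x\le q\}$. This is a $k$-potential of value
$|F|$. So the largest value of a $k$-potential is $d_k(Q)$. We call a
$k$-potential of this value \emph{optimal}.

The defining inequalities are preserved by the pointwise minimum $\wedge$, by
the pointwise maximum $\vee$, and by adding a constant. Moreover
$|f\wedge g|+|f\vee g|=|f|+|g|$. Let $f$ be an optimal $k$-potential and $g$ an
optimal $(k+1)$-potential. Then $f\wedge g$ is a $k$-potential, and
$g'=f\vee g$ is a $(k+1)$-potential. Their values add up to
$d_k(Q)+d_{k+1}(Q)$, so $g'$ is optimal. Next, $(g'\vee(f+1))-1$ is a
$k$-potential and $g''=g'\wedge(f+1)$ is a $(k+1)$-potential. For the same
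reason $g''$ is optimal, and it satisfies $f\le g''\le f+1$. By induction we
obtain optimal $k$-potentials $f_k$ with
\begin{equation}\label{eq:inter}
  f_k\le f_{k+1}\le f_k+1\qquad\text{for all }k\ge1 .
\end{equation}

Put $B_{i,j}=B_i(f_{i+j+1})$. Then (1) holds. For (2), let $k=i+j+1$ and
$k'=i'+j'+1$, and suppose that $q\le q'$. Since $f_k^-$ preserves order,
\eqref{eq:inter} gives
\[
  i=f_k^-(q)\le f_k^-(q')\le f_{k'}^-(q')+\max(0,k-k')=\max(i',\,i+j-j')<i,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:positive}
A taut poset $P$ is $c$- and $d$-decomposable, and for every poset $Q$
\[
  w(P\times Q)=\alpha(P,Q)=\theta(P,Q)=\sum_i\mu_i^P\mu_i^Q .
\]
\end{theorem}
\begin{proof}
Let $r(p)$ and $s(p)$ be the heights of $\{x\in P:x<p\}$ and $\{x\in P:x>p\}$.
Then $\ell_P(p)=r(p)+s(p)+1$. Let $\cC$ be a partition of $P$ into taut chains.
Along a chain $C\in\cC$, the pair $(s(p),r(p))$ runs exactly once through all
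pairs $(i,j)$ of nonnegative integers with $i+j=|C|-1$.

The $k$ antichains $r^{-1}(0),\dots,r^{-1}(k-1)$ together contain $\min(k,|C|)$
elements of each $C\in\cC$, and no $k$ antichains contain more. Hence $\cC$ is
$k$-saturated for all $k$, and $\mu_k^P=|r^{-1}(k-1)|$ is the number of chains
in $\cC$ of size at least $k$. This proves both decomposability claims. It also
shows that $\sum_{C\in\cC}d_{|C|}(Q)=\sum_i\mu_i^P\mu_i^Q$.

Take the antichains of Lemma~\ref{lem:interlace} and let
\[
  S=\{(p,q): q\in B_{s(p),r(p)}\}.
\]
If $p<p'$, then $s(p)>s(p')$ and $r(p)<r(p')$. By (2), $S$ is therefore an
antichain of $P\times Q$. By (1), $|S|=\sum_{C\in\cC}d_{|C|}(Q)$.
Proposition~\ref{prop:cover} provides a unichain covering of at most this size.
\end{proof}

With no hypothesis on either factor, the duality still holds up to a factor of
two.

\begin{theorem}\label{thm:two}
For all nonempty posets $P$ and $Q$ we have
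$\theta(P,Q)\le2\alpha(P,Q)-1$.
\end{theorem}
\begin{proof}
Partition $P$ into nonempty antichains $A_1,\dots,A_m$ greedily, so that $A_i$
is a largest antichain of $P_i=A_i\cup\dots\cup A_m$. Define $B_1,\dots,B_n$
and $Q_j$ for $Q$ in the same way. By symmetry assume $n\le m$, and put
$B_j=Q_j=\emptyset$ for $j>n$. The set $\bigcup_{i\le n}A_i\times B_i$ is a
semiantichain, a decomposable one in the sense of~\cite{TW81}. Let
$t=\sum_{i\le n}|A_i||B_i|$ be its size.

We apply Dilworth's theorem to the sets $P_j$ and $Q_{i+1}$. For each
$q\in B_j$, cover $P_j\times\{q\}$ by $|A_j|$ unichains. For each $p\in A_i$,
cover $\{p\}\times Q_{i+1}$ by $|B_{i+1}|$ unichains. A point of
$A_i\times B_j$ is covered in the first step if $i\ge j$, and in the second if
$i<j$. The number of unichains used is
\[
  t+\sum_{i<n}|A_i||B_{i+1}|\le t+\sum_{i<n}|A_i||B_i|\le2t-1.\qedhere
\]
\end{proof}

\section{Bad examples}\label{sec:bad}

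We now construct a bad partner for every poset that is not taut. One partner
serves all such posets of height two. The general case is then reduced to this
one.

\subsection{Height two}

Let $H$ be the poset on seven elements generated by
\[
  a_1<a_2<a_3,\qquad c_1<c_2<c_3,\qquad a_1<c_2,\qquad z<c_2,\qquad z<a_3 .
\]
Let $\bar H$ be a copy of $H$ with the order reversed, whose elements are
written with bars. Given chains $s_1<s_2$ and $t_1<t_2$, to \emph{link} them
means to add new copies of $H$ and $\bar H$ together with the relations
\[
  a_1<s_2,\qquad t_1<a_3,\qquad s_1<\bar a_1,\qquad \bar a_3<t_2 .
\]
Each of these relations goes from a minimal element to a maximal element, so
transitivity forces no others. Let $Q_0$ be the poset on $16$ elements obtained
by linking a chain $s_1<s_2$ to itself, that is, with $t_i=s_i$.

\begin{proposition}\label{prop:h2}
If $P$ has height two and is not taut, then
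\[
  \alpha(P,Q_0)<\alpha^*(P,Q_0)=\theta(P,Q_0)=5|P|+2w(P).
\]
\end{proposition}
\begin{proof}
Partition $Q_0$ into the singletons $\{z\}$ and $\{\bar z\}$ and the five
chains formed by the $s_i$, $a_i$, $c_i$, $\bar a_i$ and $\bar c_i$.
Proposition~\ref{prop:cover}, with the factors exchanged, gives
$\theta(P,Q_0)\le5|P|+2w(P)$.

Fix a largest antichain $A$ of $P$. Define $\xi(p,q)$ by the following table,
giving a barred element the same values as its unbarred copy.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc|ccc|c}
 q & s_1&s_2&a_1&a_2&a_3&c_1&c_2&c_3&z\\\hline
 p\in A&\frac12&\frac12&\frac12&\frac12&0&1&0&0&1\\
 p\notin A&\frac12&\frac12&0&\frac12&\frac12&0&\frac12&\frac12&0
\end{array}
\]
For fixed $q$, the function $\xi(\cdot,q)$ is the indicator of $A$ or is
bounded by $\frac12$. So its sum over a chain of $P$ is at most $1$. Up to the
symmetry that exchanges $H$ with $\bar H$ and $s_1$ with $s_2$, the maximal
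chains of $Q_0$ are
\[
 s_1s_2,\quad a_1s_2,\quad s_1a_3,\quad za_3,\quad
 a_1a_2a_3,\quad a_1c_2c_3,\quad c_1c_2c_3,\quad zc_2c_3 .
\]
On each of them both rows of the table have sum at most $1$. Hence $\xi$ is a
fractional semiantichain. Its total is $5|P|+2w(P)$, which proves the two
equalities.

Suppose that a semiantichain $S$ has this size. Then $S(z)$ and $S(\bar z)$ are
largest antichains, and along each of the five chains the sets $S(q)$ partition
$P$. By Lemma~\ref{lem:taut}, a minimum chain partition of $P$ contains a chain
that is not taut. Since $h(P)=2$, this chain is a singleton $\{x\}$, and $x$ is
comparable to some $y\ne x$. Every largest antichain meets every chain of the
partition, so it contains $x$.

In particular $x\in S(z)$. Hence $x$ lies in none of $S(a_3)$, $S(c_2)$,
$S(c_3)$, and so $x\in S(c_1)$. It follows that $y\in S(c_2)\cup S(c_3)$, and
therefore $y\notin S(a_1)$. We have shown that
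\begin{equation}\label{eq:lists}
  x\notin S(a_3)\quad\text{and}\quad y\notin S(a_1),
\end{equation}
and the same holds in $\bar H$. One of $x,y$ lies in $S(s_1)$ and the other in
$S(s_2)$. By symmetry let $x\in S(s_2)$ and $y\in S(s_1)$. Then
$x\notin S(a_1)$ and $y\notin S(a_3)$. Together with~\eqref{eq:lists} this puts
both $x$ and $y$ into the antichain $S(a_2)$, which is impossible.
\end{proof}

\subsection{Arbitrary height}

Let $u=(u_1,\dots,u_k)$ be a sequence of $k\ge2$ positive integers. A tuple
$(A_1,\dots,A_k)$ of disjoint, possibly empty antichains of $P$ is
\emph{$u$-optimal} if it maximizes $\sum_iu_i|A_i|$. Let $m_u$ denote the
maximum.

Given two possibly empty posets $R$ and $R'$, put $N=|P|(|R|+|R'|)+1$. Take the
weak order with levels $L_1<\dots<L_k$, where $|L_i|=Nu_i$. Place $R$ above all
of $L_1$ and $R'$ below all of $L_k$. No further relations are forced. Call the
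resulting poset $W(R,R')$.

\begin{lemma}\label{lem:weak}
With both maxima taken over the $u$-optimal tuples of $P$,
\begin{align*}
 \alpha(P,W(R,R'))&=Nm_u+
   \max\bigl(\alpha(P\setminus A_1,R)+\alpha(P\setminus A_k,R')\bigr),\\
 \alpha^*(P,W(R,R'))&\ge Nm_u+
   \max\bigl(\alpha^*(P\setminus A_1,R)+\alpha^*(P\setminus A_k,R')\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Let $S$ be a largest semiantichain. All elements of $L_i$ are comparable to the
same other elements. As in~\cite[Proposition 3.1]{BFKM}, we may therefore
replace all the sets $S(q)$, $q\in L_i$, by a largest one among them, say
$A_i$. A semiantichain of this form is an arbitrary choice of disjoint
antichains $A_1,\dots,A_k$ and of semiantichains in $(P\setminus A_1)\times R$
and $(P\setminus A_k)\times R'$. The last two have fewer than $N$ elements in
total. So in a best choice the tuple is $u$-optimal, and the first formula
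follows.

For the second, give weight $1$ to the points of each $A_i\times L_i$, use
fractional semiantichains on $(P\setminus A_1)\times R$ and
$(P\setminus A_k)\times R'$, and give weight $0$ to all other points. A chain
of $W(R,R')$ that meets $R$ lies in $L_1\cup R$. For each $p$ the weights
vanish on $\{p\}\times L_1$ or on $\{p\}\times R$. The same applies to $L_k$
and $R'$. So we have a fractional semiantichain.
\end{proof}

Call a class $\cK$ of posets \emph{reducible} if for every $P\in\cK$ and every
$u$ there is a $u$-optimal tuple $(A_1,\dots,A_k)$ of $P$ such that both
$P\setminus A_1$ and $P\setminus A_k$ belong to $\cK$.

\begin{lemma}\label{lem:reduce}
If $\cK$ is reducible and all its members of height two are taut, then all its
members are taut.
\end{lemma}
\begin{proof}
Antichains are taut, so a smallest counterexample $P\in\cK$ has height at least
three. By Theorem~\ref{thm:gk}, $P$ has a chain partition $\cC$ that is
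$1$-saturated and $2$-saturated. We show that all chains of $\cC$ are taut,
which contradicts Lemma~\ref{lem:taut}.

\medskip\noindent\emph{Chains of size at least two.}
Apply reducibility with $u=(1,1)$. We get disjoint antichains $A,B$ with
$|A|+|B|=d_2(P)$ and $P\setminus A,\ P\setminus B\in\cK$. Both $A$ and $B$ are
nonempty, because $P$ is not an antichain. By minimality of $P$, the posets
$P\setminus A$ and $P\setminus B$ are taut.

Since $\cC$ is $2$-saturated, its singletons lie in $A\cup B$, and each of its
other chains meets both $A$ and $B$. So every nonempty set $C\setminus A$ with
$C\in\cC$ meets the antichain $B$. These sets therefore form a minimum chain
partition of $P\setminus A$, and by Lemma~\ref{lem:taut} they are taut in
$P\setminus A$. Let $|C|\ge2$ and $p\in C\setminus A$. A chain of $P$ has at
most one element in $A$, so
\[
  \ell_P(p)\le\ell_{P\setminus A}(p)+1=|C\setminus A|+1=|C|.
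\]
If $p\in C\cap A$, then $p\in C\setminus B$, and the same argument applies with
$A$ and $B$ exchanged. Thus $C$ is taut in $P$.

\medskip\noindent\emph{Singletons.}
Apply reducibility with $u=(1,|P|+1,1)$. We get a $u$-optimal tuple $(D,E,D')$
with $P\setminus D,\ P\setminus D'\in\cK$. The large middle weight forces $E$
to be a largest antichain. Both $D$ and $D'$ are nonempty, because $P$ is not a
union of two antichains. So $P\setminus D$ and $P\setminus D'$ are taut.

Since $\cC$ is $1$-saturated, each of its chains meets $E$. Hence the sets
$C\setminus D$, $C\in\cC$, form a minimum chain partition of $P\setminus D$. If
$\{x\}\in\cC$, then $x\in E$, and Lemma~\ref{lem:taut} shows that $x$ is
isolated in $P\setminus D$. In the same way $x$ is isolated in
$P\setminus D'$. As $D\cap D'=\emptyset$, it is isolated in $P$. Thus $\{x\}$
is taut in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
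Only (d)$\Rightarrow$(a) remains. Let $\cK$ be the class of posets that
satisfy~(d). By Proposition~\ref{prop:h2}, its members of height two are taut.
By Lemma~\ref{lem:reduce} it suffices to show that $\cK$ is reducible.

Let $P\in\cK$ and let $u$ be given. For each induced subposet $P'$ of $P$ that
is not in $\cK$, choose a poset $R_{P'}$ with
$\alpha(P',R_{P'})<\alpha^*(P',R_{P'})$. Let $R$ be the disjoint union of all
these posets. By additivity, $\alpha(P',R)<\alpha^*(P',R)$ for every such $P'$.
Take a tuple that attains the first maximum in Lemma~\ref{lem:weak} for $R'=R$.
If $P\setminus A_1$ or $P\setminus A_k$ were not in $\cK$, that lemma would
give $\alpha(P,W(R,R))<\alpha^*(P,W(R,R))$. This contradicts $P\in\cK$.
\end{proof}

\begin{corollary}
Every poset that has a least element and is not a chain is a factor of a
counterexample to the Saks--West Conjecture. In particular this holds for every
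lattice that is not a chain.
\end{corollary}
\begin{proof}
Every chain partition has a chain that avoids the least element, and such a
chain is not taut.
\end{proof}

\subsection{Two $d$-decomposable factors}

The formula in Theorem~\ref{thm:bfkm} is symmetric in $P$ and $Q$, and
$d$-decomposability alone gives a semiantichain of that size. One might
therefore hope to omit $c$-decomposability. This is not possible. Recall
from~\cite[Section 2]{BFKM} that every poset of width at most three is
$d$-decomposable.

\begin{proposition}\label{prop:w3}
There are posets $P$ and $Q$ of width three with
$\alpha(P,Q)\le22<23\le\theta(P,Q)$.
\end{proposition}
\begin{proof}
Let $P$ consist of three chains $X,V,X'$ of size two and two chains $Y,Y'$ of
size three, with $X<V<X'$, $Y<X'$ and $X<Y'$. Its maximal chains are
$X\cup V\cup X'$, $Y\cup X'$ and $X\cup Y'$. It has width three, and it has
chain partitions with sizes $(6,3,3)$ and $(5,5,2)$. Consequently
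\[
  d_1(P)=3,\qquad d_3(P)\le8,\qquad d_4(P)\le10,\qquad d_5(P)\le11 .
\]
Let $Q$ be the poset on $\{1,\dots,9\}$ with cover relations
\[
  1<2,\quad 2<4,\ 2<5,\quad 3<5,\ 3<6,\quad 4<7,\ 5<7,\quad 5<8,\ 6<8,
  \quad 8<9 .
\]
It has width three, since $\{4,5,6\}$ is an antichain and the chains $1247$,
$3689$, $5$ cover it.

The six chains $12589$, $357$, $1247$, $3689$, $4$, $6$ cover each element of
$Q$ twice. For a chain $D$ of $Q$, a semiantichain has at most $d_{|D|}(P)$
points in $P\times D$. Hence
\[
  2\alpha(P,Q)\le11+8+10+10+3+3=45 .
\]

Now let
$(\nu_1,\dots,\nu_9)=(0,\frac14,\frac34,1,\frac12,1,\frac34,\frac14,0)$ and
\[
 \xi(p,q)=\begin{cases}
   \nu_q/2&\text{if }p\in V,\\
   (1-\nu_q)/4&\text{if }p\in X\cup X',\\
   (1+\nu_q)/6&\text{if }p\in Y\cup Y'.
 \end{cases}
\]
For fixed $q$, the sum over each maximal chain of $P$ is $1$, and the sum over
all of $P$ is $2+\nu_q$. For a maximal chain $D$ of $Q$, write
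$\nu(D)=\sum_{q\in D}\nu_q$. The constraints on the unichains $\{p\}\times D$
are
\[
  \nu(D)\le2,\qquad |D|-\nu(D)\le4,\qquad |D|+\nu(D)\le6 .
\]
The maximal chains of $Q$ are $1247$, $1257$, $12589$, $357$, $3589$, $3689$.
Their values $\nu(D)$ are $2,\frac32,1,2,\frac32,2$, so all constraints hold.
Therefore $\theta(P,Q)\ge\alpha^*(P,Q)\ge18+\sum_q\nu_q=45/2$.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{The dual question of Trotter and West}

Exchanging chains and antichains in the definitions gives
\emph{uniantichains} and \emph{semichains}. Trotter and West~\cite{TrW} asked
whether these satisfy the analogous min-max relation, and~\cite{BFKM} shows
that they do not. The proof of Theorem~\ref{thm:two} uses only Dilworth's
theorem for induced subposets. It therefore works in the Cartesian product of
any two nonempty perfect graphs, with independent sets for antichains and
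cliques for chains: the clique covering number of the product is less than
twice its independence number. Incomparability graphs are perfect. So a
smallest uniantichain covering of $P\times Q$ has less than twice the size of a
largest semichain.

\subsection{Complexity}

The authors of~\cite{BFKM} ask how hard it is to compute $\alpha(P,Q)$ and to
decide whether $\alpha(P,Q)=\theta(P,Q)$. They ask this in particular when one
factor is the three-element poset with one element below two incomparable ones.
That poset has height two and is not taut, so the next theorem answers both
questions. Hardness refers to polynomial-time Turing reductions.

\begin{theorem}\label{thm:np}
Fix a poset $P$, and let $Q$ be the input. If $P$ is taut, then $\alpha(P,Q)$
can be computed in polynomial time. Otherwise computing $\alpha(P,Q)$ is
NP-hard. If $P$ has height two and is not taut, then deciding whether
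$\alpha(P,Q)=\theta(P,Q)$ is also NP-hard.
\end{theorem}
\begin{proof}
For taut $P$ we have $\alpha(P,Q)=w(P\times Q)$, and the width of a poset can
be computed by bipartite matching.

\medskip\noindent\emph{Height two.}
Let $P$ have height two and not be taut. Given $m$ triples from a set of $n$
vertices, it is NP-hard to decide whether the vertices can be $2$-colored with
no monochromatic triple~\cite{Sch}. We build $Q$ from such an instance. For
each vertex $v$, take chains $s_1^v<s_2^v$ and $t_1^v<t_2^v$ and link them. For
each triple $(v,v',v'')$, add a new chain $e_1<e_2<e_3$ with
\[
  e_1<s_2^{v},\qquad e_1<t_2^{v'},\qquad t_1^{v'}<e_3,\qquad s_1^{v''}<e_3 .
\]
Put $U=(6n+m)|P|+2n\,w(P)$. As in Proposition~\ref{prop:h2} we have
$\theta(P,Q)\le U$. The table in that proof, with weight $\frac12$ at each
$t_i^v$ and $\frac13$ at each $e_i$, gives a fractional semiantichain of total
$U$. So $\theta(P,Q)=U$. We claim that $\alpha(P,Q)=U$ if and only if the
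required coloring exists.

Let $S$ be a semiantichain of size $U$. Take $A,x,y$ as in the proof of
Proposition~\ref{prop:h2}. The \emph{state} of a chain $s^v$ or $t^v$ is the
index of its element $q$ with $x\in S(q)$. The element with the other index
then has $y\in S(q)$. By~\eqref{eq:lists}, the copy of $H$ prevents $s^v$ and
$t^v$ from both having state $2$. The copy of $\bar H$ prevents them from both
having state $1$. So their states differ. Color $v$ by the state of $s^v$. If a
triple were monochromatic, then $x$ and $y$ would both be excluded from
$S(e_1)$ and from $S(e_3)$. Both would then lie in $S(e_2)$, which is
impossible.

Conversely, let a coloring with no monochromatic triple be given, and partition
$P$ into antichains $X$ and $Y$. For a vertex $v$ of the first color put
$S(s_2^v)=S(t_1^v)=X$ and $S(s_1^v)=S(t_2^v)=Y$. On its copy of $H$ put
\[
\begin{gathered}
 S(a_1)=Y\cap A,\qquad S(a_2)=X,\qquad S(a_3)=Y\setminus A,\\
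 S(z)=S(c_1)=A,\qquad S(c_2)=X\setminus A,\qquad S(c_3)=Y\setminus A .
\end{gathered}
\]
On its copy of $\bar H$ do the same with $X$ and $Y$ exchanged. For a vertex of
the second color exchange $X$ and $Y$ throughout. Now consider a triple. If $v$
and $v'$ have different colors, then $S(s_2^v)=S(t_2^{v'})$. Give this set to
$e_2$, its complement to $e_1$, and the empty set to $e_3$. Otherwise $v'$ and
$v''$ have different colors, and we proceed symmetrically with $e_3$ in place
of $e_1$. The result is a semiantichain of size $U$. This proves both hardness
statements for height two.

\medskip\noindent\emph{Arbitrary height.}
Let $\cK$ be the class of posets $P$ for which computing $\alpha(P,\cdot)$ is
not NP-hard. By the previous part and Lemma~\ref{lem:reduce}, it suffices to
show that $\cK$ is reducible. Fix $P\in\cK$ and $u$. For a $u$-optimal tuple
$\cA=(A_1,\dots,A_k)$ let
\[
 \varphi_\cA(R,R')=\alpha(P\setminus A_1,R)+\alpha(P\setminus A_k,R'),
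 \qquad\text{and let}\qquad \Phi=\max_\cA\varphi_\cA .
\]
By Lemma~\ref{lem:weak}, computing $\Phi$ reduces to computing
$\alpha(P,\cdot)$. Fix a pair $(R_0,R_0')$ for which the set $\cM$ of
maximizing tuples is as small as possible, and fix $\cA\in\cM$.

Given $R$ and $R'$, put $N=|P|(|R|+|R'|)+1$. Let $R_1$ be the disjoint union of
$R$ and $N$ copies of $R_0$, and define $R_1'$ likewise. By additivity and the
choice of $N$, every tuple that is maximizing for $(R_1,R_1')$ lies in $\cM$.
By minimality of $\cM$, all tuples of $\cM$ are then maximizing. Hence
\[
  \varphi_\cA(R,R')=\Phi(R_1,R_1')-N\,\Phi(R_0,R_0').
\]
Taking $R'$ or $R$ empty, we see that both $\alpha(P\setminus A_1,\cdot)$ and
$\alpha(P\setminus A_k,\cdot)$ reduce to $\alpha(P,\cdot)$. So
$P\setminus A_1$ and $P\setminus A_k$ belong to $\cK$.
\end{proof}

\subsection{Open problems}

We have not determined the supremum of $\theta(P,Q)/\alpha(P,Q)$. By the
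counterexample of~\cite{BFKM} and Theorem~\ref{thm:two}, it lies between
$13/12$ and $2$.

Theorem~\ref{thm:main} lets the second factor range over all posets. Which
posets $P$ satisfy the min-max relation with every $d$-decomposable $Q$? By
Theorem~\ref{thm:bfkm} and Proposition~\ref{prop:w3}, this class contains all
posets that are both $c$- and $d$-decomposable, but not all $d$-decomposable
posets.

Finally, we do not know the analogue of Theorem~\ref{thm:main} for semichains
and uniantichains, or the analogue of Theorem~\ref{thm:np} for computing
$\theta$.

\end{document}
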